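\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\propname}[1]{{\bf(#1)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Commutators and the Presentation by Conjugation for Root Systems
  Extended by Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $R$ be a reduced irreducible root system extended by a
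  torsion-free abelian group $G$. Let $\calW$ be its Weyl group and
  $\calU$ the group given by the presentation by conjugation. We give a
  short proof of Hofmann's theorem that abelianization maps the kernel
  of $\calU\to\calW$ isomorphically onto the kernel of
  $\calU^\ab\to\calW^\ab$. The proof needs no type-by-type computation,
  and it removes the original hypotheses that $G$ be free and $R$ tame.
\end{abstract}

\tableofcontents

\section{Introduction}

Root systems extended by an abelian group $G$ were defined by Yoshii
\cite{Yos}. When $G$ is free of finite rank, they include the sets of
anisotropic roots of the extended affine root systems of \cite{AABGP}.
The reflections in the Weyl group $\calW$ of such a system $R$ satisfy
the relations of the \emph{presentation by conjugation}
\begin{equation}\label{eq:pres}
  \calU=\big\langle(\hat r_a)_{a\in R}~\big|~
  \hat r_a^2=1,~~\hat r_a\hat r_b\hat r_a=\hat r_{r_a.b}
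  \text{~~for }a,b\in R\big\rangle,
\end{equation}
so $\calW$ is a quotient of $\calU$.

For extended affine root systems the kernel of $\calU\to\calW$ has
received much attention. Krylyuk \cite{Kry} proved that it is trivial in
the simply laced types of rank at least two, and Azam \cite{Aza99,Aza00}
treated further cases. Azam and Shahsanaei \cite{AS06,AS09} showed, with
generators chosen according to the type, that in the reduced types it is
an elementary abelian two-group, which can be non-trivial. See
\cite{APT} for a recent criterion for its vanishing. Hofmann
\cite[Theorem~7.20]{Hof07} reduced the study of the kernel to the
abelianizations, assuming that $G$ is free abelian and that $R$ is tame,
a condition asking for a suitable direct decomposition of $G$. We prove
his theorem without these two assumptions.

Let $R$ be a reduced irreducible root system extended by a torsion-free
abelian group.

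\par\medskip\noindent
{\bf Theorem}~ {\it The natural map
$\ker(\calU\to\calW)\to\ker(\calU^\ab\to\calW^\ab)$ is an isomorphism.}
\par\medskip

Whether ``free'' can be weakened to ``torsion-free'' is one of the
questions raised, for type $A_1$, at the end of \cite{Hof08}. The
corollary stated in the introduction of \cite{Hof07} extends in the same
way.

\par\medskip\noindent
{\bf Corollary}~ {\it Outside the types $A_1$, $B_\ell$ $(\ell\ge2)$ and
$C_\ell$ $(\ell\ge3)$, the map $\calU\to\calW$ is an isomorphism.}
\par\medskip

The theorem amounts to saying that $\calU\to\calW$ is injective on the
commutator subgroup $\calU'$. (Akita \cite{Aki} proved a statement of
this form for adjoint groups of Coxeter quandles.) Let $\calN$ be the
kernel of the map from $\calU$ to the finite Weyl group. Its elements act
on $R$ by translations, and \eqref{eq:pres} shows that a translation
orthogonal to a finite root $\alpha$ commutes with every generator
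$\hat r_{(g,\alpha)}$. We use this fact twice. Each time we write an
element as a product of commutators whose images lie in independent
directions. If the image of the product is trivial, then so is the image
of each factor, and this is exactly the orthogonality that makes the
factor trivial in $\calU$. Section~2 contains the definitions. In
Section~3 the independent directions are the simple coroots, and the
argument reduces the problem from $\calU'$ to $\calN'$. In Section~4 they
are bivectors $e_i\wedge e_j$, and the argument disposes of $\calN'$. The
theorem and the corollary are deduced in the last section.

The division of the problem at $\calN'$, the commutator map and the form
$\omega$ of Section~4 are taken from \cite{Hof07}. Lemma~\ref{lem:vanish}
extends commutator identities in \cite[Section~2]{AS09}, where
commutators are also sorted by pairs of basis vectors of $G$. The saving
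comes from Propositions~\ref{prop:first} and~\ref{prop:second}. The first
replaces the splitting argument of \cite[Proposition~4.2]{Hof07}, which
uses freeness and requires the splitting to be equivariant. The second
replaces the type-by-type calculation of invariant tensor products in
\cite[Section~6]{Hof07} and the determination of the universal
bihomomorphism in \cite[Theorem~7.14]{Hof07}. We do not need the
categories of reflection groups, the orbits in $R$, or any generators of
the center of $\calU$. The only results we quote are standard facts on
finite root systems and the elementary divisor theorem.

\section{Root systems extended by an abelian group}

This section fixes notation and recalls the groups that occur in the
theorem. We write $[x,y]=xyx^{-1}y^{-1}$, and $X'$ for the commutator
subgroup of a group $X$.

Let $\Delta$ be a reduced irreducible finite root system with root basis
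$B$, Weyl group $\calV$ and coroot lattice $\calL^\vee$. We use the
following facts from \cite[Ch.~VI, \S1]{Bou}.
\begin{enumerate}
\item[(F1)] The coroots $\alpha^\vee$ with $\alpha\in B$ form a basis of
  $\calL^\vee$. The reflections $r_\alpha$ with $\alpha\in B$ generate
  $\calV$, with defining relations
  $(r_\alpha r_\beta)^{m(\alpha,\beta)}=1$, where $m(\alpha,\beta)$ is
  the order of $r_\alpha r_\beta$. Every root is $\calV$-conjugate to a
  root in $B$.
\item[(F2)] There are at most two root lengths, and roots of equal length
  are $\calV$-conjugate. If there are two lengths, then there are a short
  root $\sigma$ and a long root $\tau$ with
  $\langle\tau^\vee,\sigma\rangle=-1$ and
  $\langle\sigma^\vee,\tau\rangle=-p$, where $p\in\{2,3\}$.
\end{enumerate}

Throughout, $G$ is a torsion-free abelian group. For
$k\in G\otimes\calL^\vee$ and $\alpha\in\Delta$ define
$\langle k,\alpha\rangle\in G$ by additive extension of
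$\langle g\otimes\lambda,\alpha\rangle=\langle\lambda,\alpha\rangle g$.
The group $\calV$ acts on the second tensor factor, and
\begin{equation}\label{eq:refl}
  k-r_\alpha.k=\langle k,\alpha\rangle\otimes\alpha^\vee .
\end{equation}
The group $(G\otimes\calL^\vee)\rtimes\calV$ acts on $G\times\Delta$ by
$(k,v).(h,\beta)=(h+\langle k,v.\beta\rangle,v.\beta)$. For
$a=(g,\alpha)\in G\times\Delta$ put $k_a=g\otimes\alpha^\vee$ and
$r_a=(k_a,r_\alpha)$, so that
\[
  r_{(g,\alpha)}.(h,\beta)
  =(h-\langle\alpha^\vee,\beta\rangle g,\;r_\alpha.\beta).
\]

\begin{defn}\propname{Extended root system}
  Let $R\subseteq G\times\Delta$ and put
  $S_\alpha=\{g\in G\mid(g,\alpha)\in R\}$. Then $R$ is a \emph{root
  system of the kind $\Delta$ extended by $G$} if
  \begin{enumerate}
  \item[(R1)] the union of the sets $S_\alpha$ generates $G$,
  \item[(R2)] $0\in S_\alpha$ for all $\alpha\in\Delta$,
  \item[(R3)] $r_a.R\subseteq R$ for all $a\in R$.
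  \end{enumerate}
\end{defn}

Fix such an $R$, and let $G_\alpha$ be the subgroup generated by
$S_\alpha$. By (R2) and (R3) we have $S_{v.\alpha}=S_\alpha$ for
$v\in\calV$. Hence
\[
  \calK=\langle k_a\mid a\in R\rangle
  =\sum_{\alpha\in\Delta}G_\alpha\otimes\alpha^\vee
\]
is a $\calV$-submodule of $G\otimes\calL^\vee$. Since
$r_{(g,\alpha)}r_{(0,\alpha)}=(g\otimes\alpha^\vee,1)$, the elements
$r_a$ with $a\in R$ generate $\calA=\calK\rtimes\calV$.

Let $\calU$ be the group \eqref{eq:pres}. Taking $b=a$ there gives
$\hat r_{-a}=\hat r_a$. As $\pm a$ are the only roots with reflection
$r_a$, this is the group $\calU$ of \cite{Hof07}.

\begin{defn}\propname{Weyl group}\label{defn:weyl}
  A bihomomorphism $f$ from $\calK\times\calK$ to an abelian group is
  \emph{admissible} if it is alternating and $\calV$-invariant, and if
  for all $a=(g,\alpha)$ and $b=(h,\beta)$ in $R$ we have
  \begin{enumerate}
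  \item[(A1)] $f(k_a,r_\beta.k_a)=0$,
  \item[(A2)] $f(k_a,k_b)=0$ whenever $\langle\alpha^\vee,\beta\rangle=0$.
  \end{enumerate}
  Dividing $\calK\otimes\calK$ by these relations gives a universal
  admissible bihomomorphism
  $\curlywedge:\calK\times\calK\to\calK\curlywedge\calK$. The set
  $(\calK\curlywedge\calK)\times\calK\times\calV$ is a group under
  \begin{equation}\label{eq:mult}
    (z,k,v)(z',k',v')=(z+z'+k\curlywedge v.k',\;k+v.k',\;vv').
  \end{equation}
  The \emph{Weyl group} $\calW$ is its subgroup generated by the elements
  $w_a=(0,k_a,r_\alpha)$ for $a=(g,\alpha)\in R$.
\end{defn}

This is \cite[Definition~7.16]{Hof07} written out. It is made there for
tame $R$, but its formulation does not involve tameness.

For completeness we check that the $w_a$ satisfy \eqref{eq:pres}. Let
$a=(g,\alpha)$ and $b=(h,\beta)$. From $r_\alpha.k_a=-k_a$ we get
$w_a^2=1$. By invariance under $r_\alpha$, the first coordinate of
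$w_aw_bw_a$ equals
\[
  -k_a\curlywedge k_b+k_b\curlywedge r_\beta.k_a
  -k_a\curlywedge r_\beta.k_a .
\]
The first two terms cancel by invariance under $r_\beta$ and
skew-symmetry, and the last vanishes by (A1). The second coordinate is
$r_\alpha.(k_b-k_a+r_\beta.k_a)$, which is $k_{r_a.b}$ by
\eqref{eq:refl}, and the third is $r_{r_\alpha.\beta}$. Thus we have
surjective homomorphisms
\[
  \phi:\calU\to\calW,~\hat r_a\mapsto w_a
  \qquad\text{and}\qquad
  \pi:\calU\to\calA,~\hat r_a\mapsto r_a ,
\]
and $\pi$ is obtained from $\phi$ by dropping the first coordinate.

\section{The presentation by conjugation}

Here we determine which elements of $\calU'$ are killed by $\pi$. The
defining relations give
\begin{equation}\label{eq:conj}
  u\,\hat r_a\,u^{-1}=\hat r_{\pi(u).a}
  \qquad(u\in\calU,~a\in R).
\end{equation}
In particular $\ker\pi$ is central in $\calU$. Put
$\calN=\pi^{-1}(\calK)=\ker(\calU\to\calV)$, and write
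$\bar x\in\calK$ for the image of $x\in\calN$. Then \eqref{eq:conj}
becomes
\begin{equation}\label{eq:shift}
  x\,\hat r_{(g,\alpha)}\,x^{-1}
  =\hat r_{(g+\langle\bar x,\alpha\rangle,\,\alpha)}
  \qquad(x\in\calN,~g\in S_\alpha).
\end{equation}
So \emph{if $\langle\bar x,\alpha\rangle=0$, then $x$ commutes with every
$\hat r_{(g,\alpha)}$}.

Put $s_\alpha=\hat r_{(0,\alpha)}$. The next lemma is the well-known
fact that a finite Weyl group has the presentation by conjugation.

\begin{lem}\label{lem:section}
  The assignment $r_\alpha\mapsto s_\alpha$ for $\alpha\in B$ extends to
  a homomorphic section of $\calU\to\calV$. Hence
  $\calU=\calN\rtimes\calV$.
\end{lem}

\begin{proof}
  Let $\alpha,\beta\in B$ and $m=m(\alpha,\beta)$. The word
  $(s_\alpha s_\beta)^{m-1}s_\alpha$ is a palindrome of odd length, so by
  \eqref{eq:pres} it equals $s_\gamma$ for some $\gamma\in\Delta$. Its
  image in $\calV$ is $r_\beta$. Therefore $\gamma=\pm\beta$ and
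  $s_\gamma=s_\beta$, that is, $(s_\alpha s_\beta)^m=1$. Now apply (F1).
\end{proof}

\begin{prop}\label{prop:first}
  We have $\calU'\cap\ker\pi=\calN'$.
\end{prop}

\begin{proof}
  Since $\calK$ is abelian, $\calN'\subseteq\calU'\cap\ker\pi$.

  Write the $\calV$-module $M=\calN/\calN'$ additively and put
  $M_0=\sum_{\alpha\in B}(1-r_\alpha).M$. The generators $r_\alpha$ of
  $\calV$ move each element of $M$ by an element of $M_0$. So $M_0$ is a
  submodule and $\calV$ acts trivially on $M/M_0$. By
  Lemma~\ref{lem:section}, the quotient map $\calN\to M/M_0$ therefore
  extends to a homomorphism $\calU\to M/M_0$, which must kill $\calU'$.
  Thus any $z\in\calU'\cap\ker\pi$ has its class in $M_0$, that is,
  \[
    z\equiv\prod_{\alpha\in B}[x_\alpha,s_\alpha]\pmod{\calN'}
    \qquad\text{for suitable }x_\alpha\in\calN .
  \]
  Applying $\pi$ and using \eqref{eq:refl}, we find
  \[
    0=\sum_{\alpha\in B}\langle\bar x_\alpha,\alpha\rangle
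      \otimes\alpha^\vee .
  \]
  The simple coroots form a basis of $\calL^\vee$, so
  $\langle\bar x_\alpha,\alpha\rangle=0$ for each $\alpha\in B$. By
  \eqref{eq:shift} every factor $[x_\alpha,s_\alpha]$ is trivial, and
  $z\in\calN'$.
\end{proof}

\section{The commutator map}

The aim of this section is to show that $\phi$ is injective on $\calN'$.
This group lies in $\ker\pi$, so it is central in $\calU$, and we write
it additively. Because $\ker\pi$ is central, the rule
\[
  c:\calK\times\calK\to\calN',\qquad c(\bar x,\bar y)=[x,y]
  \qquad(x,y\in\calN)
\]
gives a well-defined alternating bihomomorphism. Its values generate
$\calN'$. It is $\calV$-invariant, since conjugation by $\calU$ fixes
$\calN'$ pointwise.

\begin{lem}\label{lem:vanish}
  Let $\alpha\in\Delta$, $e\in G_\alpha$ and $k\in\calK$. If
  $\langle k,\alpha\rangle\in\Z e$, then $c(k,e\otimes\alpha^\vee)=0$.
\end{lem}

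\begin{proof}
  Adding $\pm e\otimes\alpha^\vee$ to $k$ does not change
  $c(k,e\otimes\alpha^\vee)$, and it changes $\langle k,\alpha\rangle$ by
  $\pm2e$. So we may assume that $\langle k,\alpha\rangle$ is $0$ or $e$.
  Choose $x\in\calN$ with $\bar x=k$.

  Suppose $\langle k,\alpha\rangle=0$. For each $g\in S_\alpha$, the
  element $x$ commutes by \eqref{eq:shift} with
  $\hat r_{(g,\alpha)}\hat r_{(0,\alpha)}$, which lifts
  $g\otimes\alpha^\vee$. Thus $c(k,g\otimes\alpha^\vee)=0$ for all
  $g\in S_\alpha$, and hence for all $g\in G_\alpha$.

  Suppose $\langle k,\alpha\rangle=e$. As $\calA$ preserves $R$, we have
  $e,2e\in S_\alpha$. Put $t_m=\hat r_{(me,\alpha)}$ for $m=0,1,2$. By
  \eqref{eq:pres} we have $t_1t_0t_1=\hat r_{(-2e,-\alpha)}=t_2$, so
  \eqref{eq:shift} gives $x\,t_1t_0\,x^{-1}=t_2t_1=t_1t_0$. Since
  $t_1t_0$ lifts $e\otimes\alpha^\vee$, the claim follows.
\end{proof}

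\begin{lem}\label{lem:basis}
  Let $F\subseteq\calK$ be finite. There are linearly independent
  $e_1,\dots,e_n\in G$ and roots $\alpha_1,\dots,\alpha_n\in\Delta$ with
  $e_j\in G_{\alpha_j}$ such that $F$ lies in the $\calV$-submodule
  generated by the elements $e_j\otimes\alpha_j^\vee$.
\end{lem}

\begin{proof}
  Choose a finitely generated, hence free, subgroup $H\subseteq G$ with
  $F\subseteq\sum_{\alpha\in\Delta}(H\cap G_\alpha)\otimes\alpha^\vee$.
  If there is one root length, then $G_\alpha=G$ for all $\alpha$ and
  $\calV$ is transitive on $\Delta$. So any basis $(e_j)$ of $H$ and any
  roots $\alpha_j$ will do.

  Otherwise take $\sigma$, $\tau$ and $p$ as in (F2). The equations
  $r_{(g,\tau)}.(0,\sigma)=(g,r_\tau.\sigma)$ and
  $r_{(g,\sigma)}.(0,\tau)=(pg,r_\sigma.\tau)$ show that
  $S_\tau\subseteq S_\sigma$ and $pS_\sigma\subseteq S_\tau$. Hence
  $G_\sigma=G$ and $pH\subseteq H\cap G_\tau$. By the elementary divisor
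  theorem, $H$ has a basis $(e_j)$ such that $H\cap G_\tau$ has a basis
  $(d_je_j)$ with $d_j\in\{1,p\}$. Put $\alpha_j=\tau$ if $d_j=1$, and
  $\alpha_j=\sigma$ if $d_j=p$. Since
  \[
    r_\sigma.\tau^\vee-\tau^\vee=\sigma^\vee
    \qquad\text{and}\qquad
    r_\tau.\sigma^\vee-\sigma^\vee=p\tau^\vee,
  \]
  in both cases the submodule generated by $e_j\otimes\alpha_j^\vee$
  contains $e_j\otimes\sigma^\vee$ and $d_je_j\otimes\tau^\vee$. The sum
  of these submodules thus contains $H\otimes\sigma^\vee$ and
  $(H\cap G_\tau)\otimes\tau^\vee$. Every root is conjugate to $\sigma$
  or $\tau$, so it contains $F$.
\end{proof}

Choose a $\calV$-invariant inner product $(\cdot|\cdot)$ on
$\calL^\vee\otimes\RR$. Then $(\lambda|\alpha^\vee)=0$ if and only if
$\langle\lambda,\alpha\rangle=0$. The formula
\[
  \omega(g\otimes\lambda,\,h\otimes\mu)=(\lambda|\mu)\,g\wedge h
\]
defines a bihomomorphism from $\calK\times\calK$ to the exterior square
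of the real vector space $G\otimes\RR$. It is alternating and
$\calV$-invariant, it satisfies (A1) because $g\wedge g=0$, and it
satisfies (A2) by orthogonality. So there is a homomorphism $\psi$ on
$\calK\curlywedge\calK$ with $\psi(k\curlywedge l)=\omega(k,l)$.
Moreover, by \eqref{eq:mult} the commutator of $(z,k,1)$ and $(z',l,1)$
is $(k\curlywedge l-l\curlywedge k,0,1)$, so that
\begin{equation}\label{eq:image}
  \phi\big(c(k,l)\big)=\big(2(k\curlywedge l),0,1\big)
  \qquad(k,l\in\calK).
\end{equation}

\begin{prop}\label{prop:second}
  The restriction of $\phi$ to $\calN'$ is injective.
\end{prop}

\begin{proof}
  Let $z\in\calN'\cap\ker\phi$. Write $z$ as a finite sum of values of
  $c$, and apply Lemma~\ref{lem:basis} to the set of arguments that
  occur. Let $\calK_j\subseteq e_j\otimes\calL^\vee$ be the
  $\calV$-submodule of $\calK$ generated by $e_j\otimes\alpha_j^\vee$.
  By additivity and skew-symmetry, $z$ is a sum of terms
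  \[
    c\big(k,\,v.(e_j\otimes\alpha_j^\vee)\big)
    =c\big(v^{-1}.k,\,e_j\otimes\alpha_j^\vee\big)
    \qquad(k\in\calK_i,~v\in\calV,~i\le j).
  \]
  Collecting the terms with the same $i$ and $j$, we obtain
  \begin{equation}\label{eq:sum}
    z=\sum_{i\le j}
      c\big(e_i\otimes\lambda_{ij},\,e_j\otimes\alpha_j^\vee\big)
    \qquad\text{with }e_i\otimes\lambda_{ij}\in\calK_i .
  \end{equation}
  Apply $\psi$ to the first coordinate of $\phi(z)=1$. By
  \eqref{eq:image} this gives
  \[
    0=2\sum_{i<j}(\lambda_{ij}|\alpha_j^\vee)\,e_i\wedge e_j .
  \]
  The bivectors $e_i\wedge e_j$ with $i<j$ are linearly independent, so
  $\langle\lambda_{ij},\alpha_j\rangle=0$ for $i<j$. Consequently
  $\langle e_i\otimes\lambda_{ij},\alpha_j\rangle
  =\langle\lambda_{ij},\alpha_j\rangle e_i$
  lies in $\Z e_j$ for all $i\le j$. By Lemma~\ref{lem:vanish} every term
  of \eqref{eq:sum} vanishes.
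\end{proof}

\section{The Weyl group and its abelianization}

We now combine the two propositions. Recall that $\Delta$ is any reduced
irreducible finite root system, $G$ is any torsion-free abelian group,
and $R$ is any root system of the kind $\Delta$ extended by $G$.

\begin{thm}\label{thm:main}
  The quotient map $\calU\to\calU^\ab$ restricts to an isomorphism
  \[
    \ker(\calU\to\calW)\longrightarrow\ker(\calU^\ab\to\calW^\ab).
  \]
\end{thm}

\begin{proof}
  The kernel of this map is $\calU'\cap\ker\phi$. Since
  $\ker\phi\subseteq\ker\pi$, it lies in $\calN'$ by
  Proposition~\ref{prop:first}, and so it is trivial by
  Proposition~\ref{prop:second}.

  For surjectivity, let $u\in\calU$ represent an element of
  $\ker(\calU^\ab\to\calW^\ab)$. Then $\phi(u)\in\calW'=\phi(\calU')$,
  say $\phi(u)=\phi(y)$ with $y\in\calU'$. The element $uy^{-1}$ lies in
  $\ker\phi$ and has the same image in $\calU^\ab$ as $u$.
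\end{proof}

\begin{cor}
  If $\Delta$ is simply laced of rank at least two, or of type $F_4$ or
  $G_2$, then $\phi:\calU\to\calW$ is an isomorphism.
\end{cor}

\begin{proof}
  In these types the roots of each length contain a subsystem of type
  $A_2$. So by (F2), for every root $\alpha$ there is a root $\beta$ of
  the same length with $\langle\beta^\vee,\alpha\rangle=-1$. For
  $g\in S_\alpha=S_\beta$, the element $g\otimes\beta^\vee$ of $\calK$
  moves $(g,\alpha)$ to $(0,\alpha)$. By \eqref{eq:conj} and (F1), every
  generator of $\calU$ is therefore conjugate to some $s_\gamma$ with
  $\gamma\in B$. Hence the section of Lemma~\ref{lem:section} induces a
  surjection $\calV^\ab\to\calU^\ab$. The composite
  $\calV^\ab\to\calU^\ab\to\calW^\ab\to\calV^\ab$ is the identity, so
  $\calU^\ab\to\calW^\ab$ is injective. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{AABGP97}

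\bibitem[AABGP97]{AABGP}
B.~N. Allison, S.~Azam, S.~Berman, Y.~Gao, and A.~Pianzola.
Extended affine Lie algebras and their root systems.
{\em Mem. Amer. Math. Soc.}, 126(603), 1997.

\bibitem[Aki17]{Aki}
T.~Akita.
The adjoint group of a Coxeter quandle.
arXiv:1702.07104, 2017.

\bibitem[APT25]{APT}
S.~Azam, F.~Parishani, and S.~Tan.
A characterization of minimal extended affine root systems (relations to
elliptic Lie algebras).
{\em Publ. Res. Inst. Math. Sci.}, 61:233--275, 2025.

\bibitem[AS06]{AS06}
S.~Azam and V.~Shahsanaei.
Presentation by conjugation for $A_1$-type extended affine Weyl groups.
arXiv:math/0607149, 2006.

\bibitem[AS09]{AS09}
S.~Azam and V.~Shahsanaei.
Extended affine Weyl groups: presentation by conjugation via integral
collection.
arXiv:0911.4185, 2009.

\bibitem[Aza99]{Aza99}
S.~Azam.
Extended affine Weyl groups.
{\em J. Algebra}, 214(2):571--624, 1999.

\bibitem[Aza00]{Aza00}
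S.~Azam.
A presentation for reduced extended affine Weyl groups.
{\em Comm. Algebra}, 28(1):465--488, 2000.

\bibitem[Bou68]{Bou}
N.~Bourbaki.
{\em Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}.
Hermann, Paris, 1968.

\bibitem[Hof07]{Hof07}
G.~W. Hofmann.
Symmetric systems and their applications to root systems extended by
abelian groups.
arXiv:0712.0104. Statement numbers refer to the version of December 2007.

\bibitem[Hof08]{Hof08}
G.~W. Hofmann.
The Weyl group of type $A_1$ root systems extended by an abelian group.
arXiv:0804.1569, 2008.

\bibitem[Kry00]{Kry}
Y.~Krylyuk.
On automorphisms and isomorphisms of quasi-simple Lie algebras.
{\em J. Math. Sci. (New York)}, 100(1):1944--2002, 2000.

\bibitem[Yos04]{Yos}
Y.~Yoshii.
Root systems extended by an abelian group and their Lie algebras.
{\em J. Lie Theory}, 14(2):371--394, 2004.

\end{thebibliography}
\end{document}
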